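\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Hihn--Yeats chord diagram expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hihn and Yeats solved a family of Dyson--Schwinger equations by a weighted sum over decorated rooted connected chord diagrams. We give a short, self-contained proof of their theorem, with their original weights. These weights are products of Taylor coefficients at $0$. When the coefficients are taken at a variable point instead, the root-share decomposition of diagrams acts as a derivation, and the Dyson--Schwinger equation follows from the chain rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative $\mathbb Q$-algebra. Let $s$ and $a_{k,j}$ ($k\ge1$, $j\ge0$) be arbitrary elements of $R$, and put $F_k(\rho)=\sum_{j\ge0}a_{k,j}\rho^{j-1}$. We consider the Dyson--Schwinger equation
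\begin{equation}\label{dse}
G(x,L)=1-\sum_{k\ge1}x^k\,G(x,\partial_{-\rho})^{1-sk}\,(e^{-L\rho}-1)F_k(\rho)\Big|_{\rho=0}
\end{equation}
for $G\in1+xR[L][[x]]$. Here $\partial_{-\rho}=-\partial_\rho$, and the powers are defined by the binomial series. The main theorem of Hihn and Yeats \cite{HY}, stated below as Theorem~\ref{main}, expresses $G$ as a sum over chord diagrams.

\subsection*{Previous proofs}
Marie and Yeats \cite{MY} treated the case where $s=2$ and $F_k=0$ for $k>1$. The proof in \cite{HY} follows their plan. It quotes the renormalization group equation for $G$ from \cite{Y}, and proves the same equation for the diagram sum by the root-share decomposition. This leaves the coefficient of $L^1$, which is the hard part. It requires a second decomposition of diagrams, a characterization of the labelled binary trees that come from diagrams, and a count of the admissible shuffles of their labels.

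There have been three main simplifications since.
\begin{itemize}
\item Courtiel, Yeats and Zeilberger \cite{CYZ} constructed a bijection from connected diagrams to bridgeless maps. They carried the statistics across it and proved the key recurrence of \cite{HY} on maps.
\item Nabergall \cite{N} (see also \cite{Nthesis}) worked directly with diagrams, for an equation with a single $F_k$ and an arbitrary nonlinearity. That proof expands the equation into a multinomial identity, which it establishes by decomposing a diagram into shuffled connected subdiagrams.
\item Balduf, Cantwell, Ebrahimi-Fard, Nabergall, Olson-Harris and Yeats \cite{tub} used the Connes--Kreimer Hopf algebra to solve \eqref{dse}, for all real $s$, by a sum over tubings of rooted trees. They then recovered the expansion of \cite{HY} through a bijection between tubings of plane trees and connected diagrams. Their method also handles systems, and it was extended to multiple insertion places in \cite{OY}.
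\end{itemize}

\subsection*{What is new}
Our contribution is the proof. We show that the root-share decomposition, which is already needed to \emph{define} the weights, proves the whole theorem. We use no second decomposition, no shuffles, no bijection with maps or tubings, and no Hopf algebra. The renormalization group equation is a corollary and is not assumed.

Two changes make this possible. First, we sort diagrams by the label and decoration of their base chord. The root-share recursion then determines the entire sum, including the coefficient of $L^1$. Second, we let the weights depend on an auxiliary variable $z$. Each step of the recursion then applies one fixed derivation, and the chain rule accounts for the nonlinearity in \eqref{dse}.

No outside result is used, but several ingredients are known. Lemmas~\ref{bij} and~\ref{mon}, and the count of insertion places in Lemma~\ref{wt}, come from the elementary parts of \cite{MY} and \cite[\S\S3--4]{HY}. We prove them in full. The idea that grafting onto a tree corresponds to differentiation goes back to Cayley \cite{C}. Our use of the chain rule is the classical fact that Lie series commute with composition \cite{G}. Powers of the renormalization group operator are a familiar tool for turning Dyson--Schwinger equations into differential equations \cite{Bel,Bal}. Borinsky, Dunne and Yeats \cite{BDY} derive such equations from the recursive structure of tubings, taking the tubing expansion as known. We argue in the opposite direction, from the recursion to \eqref{dse}.

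\section{Definitions and statement}

The definitions in this section are those of \cite{HY}.

A \emph{diagram} $C$ with $|C|=n\ge1$ chords is a partition of the points $1<2<\dots<2n$ into pairs, called \emph{chords}. Each chord $c$ carries a \emph{decoration} $d(c)\in\{1,2,\dots\}$, and $\|C\|=\sum_c d(c)$. A nonempty set of chords of $C$ is regarded as a diagram by renumbering its points in order. The \emph{root} is the chord containing the first point. The \emph{gaps} are the $2n-1$ spaces between consecutive points.

A chord \emph{covers} the points strictly between its ends. Two chords \emph{cross} if each covers exactly one end of the other. Connectedness and components refer to the crossing relation. From now on, $A$, $B$ and $C$ denote connected diagrams.

\subsection*{The monomial}
The \emph{intersection order} on the chords of $C$ begins with the root $r$. It continues with the components of $C-r$, taken in the order of their first points, each in its own intersection order. The \emph{label} of a chord is its position in this order.

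A chord is \emph{terminal} if every chord crossing it starts to its left. The first terminal chord in the intersection order is the \emph{base chord}. We write $b(C)$ for its label and $\delta(C)$ for its decoration. If the terminal chords are $c_0,\dots,c_\ell$, with labels $t_0<\dots<t_\ell$, put
\[
\hat a_C=\prod_{j=1}^{\ell}a_{d(c_j),\,t_j-t_{j-1}}\prod_{c\text{ not terminal}}a_{d(c),0}.
\]
Thus every chord except the base chord contributes one factor.

\subsection*{The root-share decomposition}
For $1\le p\le2|B|-1$, form $A\circ_pB$ by placing the first point of $A$ before all points of $B$, and all other points of $A$ in the $p$th gap of $B$. Chords keep their decorations.

\begin{lemma}\label{bij}
The map $(A,B,p)\mapsto C=A\circ_pB$ is a bijection onto the connected diagrams with at least two chords. The root $r$ is the only chord of $A$ that crosses a chord of $B$, and $B$ is the first component of $C-r$.
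\end{lemma}

\begin{proof}
We use the following observation.
\begin{quote}
$(*)$ A chord outside $B$ that covers some but not all points of $B$ crosses a chord of $B$.
\end{quote}
Otherwise each chord of $B$ would have both ends covered or neither. Both kinds would occur, and chords of different kinds cannot cross, so $B$ would be disconnected.

In $C=A\circ_pB$, the chords of $A-r$ cover no point of $B$, so they cross no chord of $B$. The root $r$ covers exactly $p$ points of $B$, so it crosses a chord of $B$ by $(*)$. Hence $C$ is connected, and $B$ is the component of $C-r$ containing the point $2$. In particular, $C$ determines $B$, $A$ and $p$.

Conversely, let $C$ be connected with $|C|\ge2$ and root $r=\{1,q\}$. Then $q\ne2$. Let $B$ be the component of $C-r$ containing the point $2$, and let $A=C-B$. Every component of $C-r$ has a chord crossing $r$, so $A$ is connected and $q$ lies in a gap of $B$, say the $p$th. A chord of $A-r$ crosses no chord of $B$ and does not cover the point $2$, so by $(*)$ it covers no point of $B$. Therefore, if it covers a point in the $p$th gap, both its ends lie in that gap. This applies to the chords of $A$ that cross $r$, since they cover $q$. It then applies to the chords of $A-r$ that cross those, and so on. As $A$ is connected, all of $A-r$ lies in the $p$th gap, and $C=A\circ_pB$.
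\end{proof}

\subsection*{The weight}
The \emph{insertion tree} $T(C)$ is a plane binary tree with $2|C|-1$ vertices, whose leaves are the chords of $C$. For one chord it is a single leaf. To obtain $T(A\circ_pB)$, let $v$ be the $p$th vertex of $T(B)$ in preorder. Put a new vertex in the place of $v$, with $T(A)$ as its left subtree and the old subtree at $v$ as its right subtree. (In \cite{HY} the edges are numbered, including a virtual edge above the root. We identify each edge with its lower end.)

Starting at any vertex and repeatedly passing to the right child, one reaches a leaf. The vertices that lead to the leaf $c$, including $c$ itself, form a path, which we call the \emph{branch} of $c$. Let $\nu(c)$ be its number of edges. These numbers form the \emph{branch-left vector} of \cite{HY}. Put
\[
\omega_C=\prod_{c\in C}\binom{s\,d(c)+\nu(c)-2}{\nu(c)}.
\]

\begin{theorem}[Hihn--Yeats]\label{main}
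Equation \eqref{dse} has a unique solution in $1+xR[L][[x]]$, namely
\[
G(x,L)=1-\sum_{i\ge1}\frac{(-L)^i}{i!}\sum_{C:\ b(C)\ge i}\omega_C\,\hat a_C\,a_{\delta(C),\,b(C)-i}\;x^{\|C\|}.
\]
\end{theorem}

\section{The proof}

We first record how the monomial and the weight behave under $\circ_p$.

\begin{lemma}\label{mon}
If $C=A\circ_pB$, then
\[
b(C)=b(B)+1,\qquad \delta(C)=\delta(B),\qquad \hat a_C=a_{\delta(A),\,b(A)-1}\,\hat a_A\,\hat a_B .
\]
\end{lemma}

\begin{proof}
Let $r$ be the root and $n=|B|$. By Lemma~\ref{bij}, the intersection order of $C$ lists $r$, then $B$, then $A-r$. So the labels in $B$ increase by $1$, and those in $A-r$ increase by $n$. The root is not terminal in $C$. Any other chord is terminal in $C$ exactly when it is terminal in $A$ or $B$, because all new crossings involve $r$, which starts to its left. It follows by induction on the number of chords that the last chord of a connected diagram is terminal.

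The terminal chords of $C$ are therefore those of $B$, the last of which has label $n+1$, followed by the terminal chords of $A$ other than $r$. This gives the first two formulas and shows that the chords of $B$ contribute $\hat a_B$ to $\hat a_C$.

If $|A|=1$, then $r$ contributes $a_{d(r),0}=a_{\delta(A),b(A)-1}\hat a_A$. If $|A|>1$, then $r$ is not terminal in $A$ either, so the chords of $A$ other than its base chord contribute $\hat a_A$. The base chord of $A$ has label $b(A)+n$ in $C$, and the preceding terminal chord has label $n+1$. So it contributes $a_{\delta(A),b(A)-1}$.
\end{proof}

Now introduce a variable $z$, and define two elements of $S=R[[z]]$:
\[
\phi_k(z)=(1-z)^{1-sk}=\sum_{n\ge0}\binom{sk+n-2}{n}z^n,
\qquad
w_C(z)=\prod_{c\in C}\frac{\phi_{d(c)}^{(\nu(c))}(z)}{\nu(c)!},
\]
where $\phi^{(n)}$ is the $n$th derivative. Then $w_C(0)=\omega_C$.

\begin{lemma}\label{wt}
$\displaystyle\sum_{p=1}^{2|B|-1}w_{A\circ_pB}=w_A\,\partial_zw_B$.
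\end{lemma}

\begin{proof}
The sum runs over the vertices $v$ of $T(B)$, and the branches partition these vertices. If $v$ lies on the branch of $c$, then inserting at $v$ adds the new vertex to that branch and changes no other branch of $T(A)$ or $T(B)$. Write $\nu=\nu(c)$, computed in $T(B)$, and $\phi=\phi_{d(c)}$. The branch has $\nu+1$ vertices. Summing over them replaces the factor $\phi^{(\nu)}/\nu!$ of $w_Aw_B$ by
\[
(\nu+1)\,\frac{\phi^{(\nu+1)}}{(\nu+1)!}=\partial_z\frac{\phi^{(\nu)}}{\nu!}.
\]
Now sum over $c\in B$ and use the product rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: rewriting the equation.}
Put $y=-L$ and $G=1-H(x,y)$. For a polynomial $f(y)$, let $\Lambda_kf=f(\partial_\rho)(e^{y\rho}-1)F_k(\rho)|_{\rho=0}$. Explicitly,
\begin{equation}\label{lam}
\Lambda_k\frac{y^m}{m!}=[\rho^m]\,(e^{y\rho}-1)F_k(\rho)=\sum_{i=1}^{m+1}a_{k,m+1-i}\,\frac{y^i}{i!}.
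\end{equation}
Extend $\Lambda_k$ to $S[y][[x]]$ by treating $x$ and $z$ as constants. Since $G(x,\partial_{-\rho})=1-H(x,\partial_\rho)$, equation \eqref{dse} says that
\begin{equation}\label{fix}
H=\sum_{k\ge1}x^k\Lambda_k\bigl(\phi_k(H)\bigr).
\end{equation}
The coefficient of $x^n$ on the right involves only the coefficients of $x,\dots,x^{n-1}$ in $H$. So \eqref{fix} has exactly one solution in $xR[y][[x]]$.

\smallskip
\emph{Step 2: the root-share recursion.}
For $k,i\ge1$ and $m\ge0$, define
\[
W_{k,m}=\sum_{\substack{\delta(C)=k\\ b(C)=m+1}}\hat a_C\,w_C\,x^{\|C\|},
\qquad
g_i=\sum_{k\ge1,\ j\ge0}a_{k,j}\,W_{k,i+j-1},
\qquad
Y=\sum_{i\ge1}g_i\frac{y^i}{i!}.
\]
There are finitely many diagrams with a given value of $\|C\|$, and $x^{k+m}$ divides $W_{k,m}$. So these sums are well defined and $Y\in xS[y][[x]]$. We have
\[
g_i=\sum_{b(C)\ge i}a_{\delta(C),\,b(C)-i}\,\hat a_C\,w_C\,x^{\|C\|},
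\]
so the theorem asserts that $Y|_{z=0}$ solves \eqref{fix}.

Let $D=g_1\partial_z$. By Lemmas~\ref{bij} and~\ref{mon}, only one-chord diagrams have $b(C)=1$. The diagrams counted by $W_{k,m+1}$ are the $A\circ_pB$ with $B$ counted by $W_{k,m}$ and with $A$ and $p$ arbitrary. Lemmas~\ref{mon} and~\ref{wt} give
\[
\sum_p\hat a_{A\circ_pB}\,w_{A\circ_pB}\,x^{\|A\|+\|B\|}
=\Bigl(a_{\delta(A),b(A)-1}\,\hat a_A\,w_A\,x^{\|A\|}\Bigr)\,\partial_z\Bigl(\hat a_B\,w_B\,x^{\|B\|}\Bigr).
\]
The sum of the first factor over all $A$ is $g_1$. Hence
\begin{equation}\label{rec}
W_{k,0}=x^k\phi_k(z),\qquad W_{k,m+1}=DW_{k,m}.
\end{equation}

\smallskip
\emph{Step 3: the chain rule.}
By \eqref{rec} we have $g_{i+1}=Dg_i$, and by definition $g_1=Dz$. Thus $Z=z+Y$ satisfies $\partial_yZ=DZ$. The series $\phi_k(Z)=\sum_n\phi_k^{(n)}(z)Y^n/n!$ is well defined because $x$ divides $Y$. By the chain rule,
\[
(\partial_y-D)\,\phi_k(Z)=\phi_k'(Z)\,(\partial_y-D)Z=0 .
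\]
Also $\phi_k(Z)|_{y=0}=\phi_k(z)$. Since $D$ does not involve $y$, the coefficients of $y^m/m!$ in $x^k\phi_k(Z)$ satisfy the initial condition and the recursion in \eqref{rec}. Therefore
\[
x^k\phi_k(z+Y)=\sum_{m\ge0}W_{k,m}\frac{y^m}{m!}.
\]
Apply $\Lambda_k$, use \eqref{lam}, and sum over $k$:
\[
\sum_{k\ge1}x^k\Lambda_k\bigl(\phi_k(z+Y)\bigr)
=\sum_{i\ge1}\frac{y^i}{i!}\sum_{k\ge1}\sum_{m\ge i-1}a_{k,m+1-i}\,W_{k,m}
=\sum_{i\ge1}g_i\frac{y^i}{i!}=Y .
\]
Setting $z=0$ gives \eqref{fix}.
\end{proof}

\section{Remarks}

\subsection*{An example}
Take all decorations equal to $1$, and write $a_j=a_{1,j}$ and $\phi=\phi_1$. The connected diagrams with at most three chords are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
C&b(C)&\hat a_C&w_C&\omega_C\\ \hline
(12)&1&1&\phi&1\\
(13)(24)&2&a_0&\phi\phi'&s-1\\
(14)(26)(35)&2&a_0a_1&\phi(\phi')^2&(s-1)^2\\
(13)(25)(46)&3&a_0^2&\phi^2\phi''/2&\binom s2\\
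(14)(25)(36)&3&a_0^2&\phi(\phi')^2&(s-1)^2\\
(15)(24)(36)&3&a_0^2&\phi^2\phi''/2&\binom s2
\end{array}
\]
The values of $\hat a_Cw_C$ in the last three rows add up to $(a_0\phi\,\partial_z)^2\phi$, in agreement with \eqref{rec}.

\subsection*{Arbitrary nonlinearities}
In solving \eqref{fix} we used no property of the series $\phi_k$. So for any $\phi_1,\phi_2,\ldots\in R[[z]]$, the same diagram sum solves \eqref{fix}, with $\omega_C$ replaced by $\prod_{c\in C}[z^{\nu(c)}]\phi_{d(c)}(z)$. In particular, the exponents $1-sk$ in \eqref{dse} may be replaced by arbitrary elements of $R$. Expansions of comparable generality appear in \cite{N,OY}.

\subsection*{The renormalization group equation}
Return to $\phi_k=(1-z)^{1-sk}$, for which $\phi_k^{(n)}/n!=\binom{sk+n-2}{n}(1-z)^{1-sk-n}$. The branches partition the $2|C|-1$ vertices of $T(C)$, so $\sum_c\nu(c)=|C|-1$. Hence $w_C=\omega_C(1-z)^{1-s\|C\|}$ and $w_C'(0)=(s\|C\|-1)\,\omega_C$. At $z=0$, the relation $g_{i+1}=Dg_i$ therefore becomes
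\[
g_{i+1}=g_1\,(sx\partial_x-1)\,g_i .
\]
This is the renormalization group equation for the solution of \eqref{dse}, which \cite{HY} takes as an input.

\end{document}
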